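\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\intr}{\mathrm{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal regularity of local equivariant transversality]{Optimal regularity of equivariant transversality in local Morse homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small an invariant Morse-Smale perturbation of an isolated critical orbit can be. For every compact Lie group, and with the metric kept fixed, it can be taken small in $C^{2,\alpha}$ for all $\alpha<1$ and bounded in $C^3$. If the isotropy group is cyclic of prime power order, it can be taken small in $C^\infty$. For every other finite group we construct an invariant polynomial with an isolated critical point that has no $C^3$-small invariant Morse-Smale perturbation. In particular, the $C^2$ transversality theorem of Hein, Hryniewicz and Macarini for $\Z_k$-actions holds in $C^3$ if and only if $k$ is a prime power, and then it holds in $C^\infty$.
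\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The purpose of this paper is to find the finest topology in which an isolated critical point can be made Morse-Smale without breaking its symmetry. Such a perturbation is what allows the symmetry group to act on the local Morse chain complex.

On a closed manifold, symmetry can force non-transverse connections that survive every $C^2$-small invariant perturbation. Hein, Hryniewicz and Macarini~\cite[Theorem~1.5]{HHM} discovered that this does not happen at an isolated critical point fixed by an action of $\Z_k=\Z/k\Z$: there, a $C^2$-small invariant perturbation of the function and the metric is enough. Their finite-dimensional version of local contact homology rests on this theorem.

For other groups, the results known to us are global and use coarser topologies. Mayer~\cite{mayer} constructed invariant Morse functions whose Hessians are definite normal to the isotropy strata. Bao and Lawson~\cite{BL} call these functions stable. They prove, for finite groups, that stable functions are $C^0$-dense and are Morse-Smale for generic invariant metrics. Bao, Huq and Ning~\cite{BHN} obtain the same conclusions for compact Lie groups, with density in $C^1$. These constructions change the signature of Hessians at non-degenerate critical points, and give no $C^2$ approximation.

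This leaves two questions about the local theorem. Does it hold for all groups? Is $C^2$ a limitation of the proof, given that without symmetry one has $C^\infty$? We show that the theorem holds for all compact Lie groups in every H\"older topology below $C^3$, and that $C^3$ is a true barrier. Among finite groups, exactly the cyclic groups of prime power order escape it. \\

\noindent {\it Organization of the paper.} The results are stated in Section~\ref{ssec_results}. Section~\ref{sec_prelim} contains preliminaries. The local and global approximation theorems are proved in Sections~\ref{sec_local} and~\ref{sec_global}, using collapsing maps that are constructed in Appendix~\ref{app_collapse}. Section~\ref{sec_counter} contains the counterexamples and can be read independently.

\subsection{Main results}\label{ssec_results}

\subsubsection{Local transversality for compact groups}

Let a compact Lie group $G$ act by isometries on a Riemannian manifold $(M,\theta)$ without boundary. Functions and metrics are smooth. An invariant function is {\it $G$-Morse} if, at each critical point, the kernel of its Hessian is the tangent space of the orbit. Stable and unstable manifolds refer to the negative gradient flow on the open set under consideration.

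\begin{definition}\label{def_MS}
An invariant pair $(f,\theta)$ is {\it Morse-Smale on} an open set $U$ if
\begin{itemize}
\item[(i)] $f$ is $G$-Morse on $U$.
\item[(ii)] $W^u(\mathcal O)\pitchfork W^s(\mathcal O')$ for all critical orbits $\mathcal O,\mathcal O'$ in $U$.
\item[(iii)] There are compact sets $K_0\subset K_1\subset U$ with $\crit(f|_U)\subset\intr(K_0)$, such that along any trajectory joining $K_0$ to $U\setminus \intr(K_1)$ the variation of $f$ exceeds all differences of critical values of $f|_U$.
\end{itemize}
\end{definition}

For finite $G$ this is~\cite[Definition~1.3]{HHM}. An open, relatively compact neighborhood $U$ of an orbit $Gp$ is {\it isolating} if $\crit(f)\cap\overline U=Gp$. We count the trivial group among the cyclic groups of prime power order.

\begin{theorem}\label{main1}
Let $f$ be invariant, and let $U$ be an isolating neighborhood of a critical orbit $Gp$. There are invariant functions $f_n$, equal to $f$ outside a prescribed neighborhood of $Gp$, such that each $(f_n,\theta)$ is Morse-Smale on $U$ and
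\[
f_n\to f \ \text{ in } C^{2,\alpha} \text{ for all } \alpha<1,\qquad \sup_n\|f_n-f\|_{C^3}<\infty .
\]
If the isotropy group $G_p$ is cyclic of prime power order, one can arrange that $f_n\to f$ in $C^\infty$.
\end{theorem}

\subsubsection{Optimality}

\begin{theorem}\label{main2}
Let $G$ be a finite group that is not cyclic of prime power order. There are an orthogonal representation $(V,\theta_0)$ of $G$ and an invariant quartic polynomial $f$, with an isolated critical point at $0$, with the following property. For every isolating neighborhood $U$ of $0$, some neighborhood of $(f,\theta_0)$ in $C^3(\overline U)\times C^0(\overline U)$ contains no invariant pair that is Morse-Smale on $U$.
\end{theorem}

\begin{corollary}\label{cor_main}
For a compact Lie group $G$ the following are equivalent.
\begin{itemize}
\item[a)] Every isolated critical orbit of an invariant function on a Riemannian $G$-manifold has arbitrarily $C^3$-small invariant Morse-Smale perturbations.
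\item[b)] The same holds in $C^\infty$, with the metric fixed.
\item[c)] $G$ is cyclic of prime power order.
\end{itemize}
For finite $G$, the equivalence remains true if only fixed critical points are considered.
\end{corollary}

\begin{remark}
Theorems~\ref{main1} and~\ref{main2} give the exact threshold for each finite isotropy group. When $\dim G>0$, the example behind Corollary~\ref{cor_main} has finite isotropy. We do not claim an example for each isotropy group of positive dimension.
\end{remark}

\subsubsection{Global transversality}

The same method, with one derivative less, refines~\cite[Theorem~1.6]{HHM} and the density theorems of~\cite{BL,BHN}.

\begin{theorem}\label{main3}
Let $M$ be closed and let $\alpha<1$. The invariant functions $f$ for which $(f,\theta)$ is Morse-Smale are $C^{1,\alpha}$-dense among the smooth invariant functions.
\end{theorem}

The torus example in~\cite[Section~1.2.7]{HHM} shows that this fails in $C^2$.

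\section{Preliminaries on invariant functions}\label{sec_prelim}

\subsection{Stable critical points}

For a closed subgroup $H\subset G_x$ write
\[
T_xM=(T_xM)^H\oplus N_H(x),
\]
where $N_H(x)$ is the sum of the non-trivial isotypical components. Isotropy is constant along a trajectory of an invariant pair, and the linearized flow preserves this splitting. Hence transversality can be checked in the two summands separately.

The {\it stratum} of $x$ is the submanifold of points with the same orbit type as $x$. By the slice theorem, a neighborhood of $Gx$ has the form
\begin{equation}\label{slice}
G\times_H(B\times N),\qquad H=G_x,
\end{equation}
where $H$ acts trivially on the ball $B$, and $N$ is a ball in an orthogonal representation without non-zero fixed vectors. The stratum of $x$ is $G\times_H(B\times 0)$. The nearby strata are locally of the form $G\times_H(B\times N')$, where $N'$ is a stratum of $N$.

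\begin{definition}
A critical point $x$ of an invariant function is {\it stable} if the Hessian is negative definite on a $G_x$-invariant complement of the tangent space of the stratum of $x$.
\end{definition}

Equivalently, the Hessian is negative definite on the non-trivial part of the slice $T_xM/T_x(Gx)$. It is then negative semi-definite on $N_H(x)$ for every $H\subset G_x$. We allow $x$ to be degenerate. Our sign agrees with~\cite{HHM} and is opposite to that of~\cite{BL,BHN}.

We use Wasserman's theorem~\cite[Lemma~4.8]{wasserman}: on a closed $G$-manifold, $G$-Morse functions are $C^\infty$-dense among invariant functions.

\begin{lemma}\label{lem_morse}
Let $f$ be an invariant function on a closed ball centered at $0$ in an orthogonal representation. Suppose that its critical points are stable and lie in a smaller concentric open ball $B'$. Then an arbitrarily $C^\infty$-small invariant perturbation supported in $B'$ makes $f$ a $G$-Morse function whose critical points are stable.
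\end{lemma}

\begin{proof}
Embed the ball equivariantly in a sphere and apply Wasserman's theorem. Cut off the perturbation in a shell inside $B'$ on which $df\neq0$. Each new critical point is close to an old one, so it can be moved by $G$ into the slice $B\times N$ of~\eqref{slice}. There the new function has negative definite second derivative along $N$, and $N$ contains an invariant complement of the stratum of the new point.
\end{proof}

\subsection{Confinement of trajectories}

\begin{lemma}\label{lem_confine}
Let $U$ be isolating for $(f,Gp)$ and let $U_0\subset U$ be a neighborhood of $Gp$. If $f'$ is $C^1$-close to $f$ on $\overline U$, then $(f',\theta)$ satisfies {\rm(iii)} in Definition~\ref{def_MS}, and all its critical points and connecting trajectories in $U$ lie in $U_0$.
\end{lemma}

\begin{proof}
Choose compact neighborhoods $K_0\subset\intr(K_1)\subset K_1\subset U_0$ of $Gp$. We have a uniform bound $|\nabla f'|\geq c>0$ on $\overline U\setminus\intr(K_0)$. So $f'$ varies by at least $c\,\dist(K_0,M\setminus K_1)$ along a trajectory joining $K_0$ to $U\setminus\intr(K_1)$. On the other hand, all critical values tend to $f(p)$ as $f'\to f$.
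\end{proof}

\subsection{Transversality inside the strata}

The next lemma is a variant of the genericity arguments in~\cite[Section~5]{HHM} and~\cite{BL,BHN}, in which the function varies instead of the metric.

\begin{lemma}\label{lem_generic}
Let $f$ be $G$-Morse on $U$, with a critical set consisting of finitely many orbits. There is an arbitrarily $C^\infty$-small invariant function $h$, supported in a prescribed neighborhood of this set and vanishing near it, such that $f+h$ has the same critical points and satisfies
\begin{equation}\label{tangential}
T_xW^u(\mathcal O)+T_xW^s(\mathcal O')\supset (T_xM)^{G_x}
\end{equation}
for all critical orbits $\mathcal O,\mathcal O'$ and all $x\in W^u(\mathcal O)\cap W^s(\mathcal O')$.
\end{lemma}

\begin{proof}
Only the case $\mathcal O\neq\mathcal O'$ needs proof. Let $R$ be a union of small compact invariant shells, one around each critical orbit. Fix invariant local stable and unstable manifolds enclosed by these shells. Choose a separable Banach space $\mathcal H$ that embeds continuously in the smooth invariant functions supported in $R$ and is $C^1$-dense among those supported in $\intr(R)$. Suitably weighted $\ell^1$-combinations of a dense sequence form such a space. Small elements $h\in\mathcal H$ change neither the critical points nor the local invariant manifolds.

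Let $M(H)$ be the manifold of points with isotropy exactly $H$, and let $\phi_h^s$ be the negative gradient flow of $f+h$. For a positive integer $T$ consider the map
\[
(h,x)\mapsto\phi^T_h(x)\in M(H),\qquad x\in W^u_{\rm loc}(\mathcal O)\cap M(H),
\]
on its open domain. We claim that it is transverse to $W^s_{\rm loc}(\mathcal O')\cap M(H)$.

Let $c:[0,T]\to M(H)$ be a trajectory giving an intersection point. Let $\eta(T)\neq0$ be an $H$-invariant covector annihilating the tangent space of $W^s_{\rm loc}(\mathcal O')\cap M(H)$. It then annihilates that of $W^s_{\rm loc}(\mathcal O')$. So its transport $\eta(s)$ by the linearized flow annihilates $\dot c(s)$ and the tangent space of the orbit of $c(s)$.

Since $f+h$ decreases strictly along $c$, the set $G\cdot c((0,T))$ is an embedded copy of $G/H\times(0,T)$, and $\eta$ defines an invariant section of its conormal bundle. The curve $c$ meets $\intr(R)$. Using an invariant tubular neighborhood, we find an invariant function $k$, supported in $\intr(R)$, with $dk=\chi(s)\eta(s)$ along $c$, where $\chi\geq0$ is a non-zero bump function. The derivative of our map in the direction $k$, paired with $\eta(T)$, is $-\int\chi|\eta|^2\,ds\neq0$. Approximating $k$ by elements of $\mathcal H$ proves the claim.

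By parametric transversality~\cite{AR}, the map $x\mapsto\phi^T_h(x)$ is transverse for $h$ in a residual set. Intersect these sets over $T$, $\mathcal O$, $\mathcal O'$ and the countably many orbit types.
\end{proof}

\section{Local Morse-Smale pairs for compact group actions}\label{sec_local}

In this section we prove Theorem~\ref{main1}. The main step is to make all critical points stable when the Hessian vanishes. We first compose $f$ with a map that collapses neighborhoods of the strata. The new function is constant normal to the strata near its critical set, so an arbitrarily small second perturbation makes it stable. The collapsing map does not depend on $f$, and all estimates come from scaling.

\subsection{The totally degenerate case}

Let a compact Lie group $L$ act orthogonally on $V$. Consider an equivariant map $\rho:V\to V$ and an invariant function $g$. We call $(\rho,g)$ {\it adapted at $x$} if, near $Lx$, the stratum of $x$ has an invariant tubular neighborhood such that, on each fiber, $\rho$ is constant and $g$ has a non-degenerate maximum at the origin. The following is proved in Appendix~\ref{app_collapse}.

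\begin{proposition}\label{prop_collapse}
There is a smooth pair $(\rho,g)$, adapted at every point of the closed unit ball, such that $\rho-id$ and $g$ have compact support, $|\rho-id|<1$, and
\begin{equation}\label{crit_pullback}
\crit(F\circ\rho)=\rho^{-1}(\crit (F))
\end{equation}
for every invariant function $F$ on an invariant open subset of $V$.
\end{proposition}

For the next two statements, let $f$ be an invariant function on a closed ball $B\subset V$ centered at $0$, with $0$ as its only critical point.

\begin{proposition}\label{prop_stable}
Suppose that $f=O(|x|^m)$ with $m\geq2$. There are $L$-Morse functions $f_n$, all of whose critical points are stable, such that $f_n-f$ tends to zero in $C^{m-1}$, is bounded in $C^m$, and has support shrinking to $0$.
\end{proposition}

\begin{proof}
Set $\rho_r(x)=r\rho(x/r)$. As $r\to0$, the functions $r^{-m}f(rx)$ are bounded in $C^m$ on every fixed ball. Hence $f\circ\rho_r-f$ is supported in a ball of radius $O(r)$, and
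\[
\|D^j(f\circ\rho_r-f)\|_{\infty}=O(r^{m-j}),\qquad 0\leq j\leq m .
\]
By~\eqref{crit_pullback}, the critical set of $f\circ\rho_r$ is the compact set $\rho_r^{-1}(0)\subset\{|x|<r\}$. So, for small $\tau>0$, the critical points of
\[
f\circ\rho_r(x)+\tau g(x/r)
\]
also lie in $\{|x|<r\}$. They are stable, because the first term is constant on the rescaled fibers and the second has non-degenerate maxima on them. Apply Lemma~\ref{lem_morse}. For each $r$, the last two perturbations can be taken as $C^\infty$-small as we wish.
\end{proof}

\begin{proposition}\label{prop_chain}
Suppose that $f=O(|x|^3)$ and that $L$ is cyclic of prime power order. There are invariant Morse functions $f_n\to f$ in $C^\infty$, equal to $f$ near $\partial B$, all of whose critical points are stable.
\end{proposition}

\begin{proof}
The subgroups of $L$ form a chain $L=H_0\supset\dots\supset H_d=\{1\}$. Decompose $x=x_0+\dots+x_d$ orthogonally, so that $V^{H_j}=\{x_{j+1}=\dots=x_d=0\}$. Let $\chi$ be a radial cutoff function supported in $\intr(B)$ and equal to $1$ near $0$. Set
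\[
f_\epsilon=f-\chi\sum_{j=1}^d\epsilon_j|x_j|^2,\qquad 0<\epsilon_1<\dots<\epsilon_d .
\]
If $\epsilon_d$ is small, then $\chi=1$ near all critical points of $f_\epsilon$.

The restriction of $f_\epsilon$ to $V^{H_j}$ depends only on $\epsilon_1,\dots,\epsilon_j$, and $0$ is the only critical point of $f|_{V^{H_j}}$. Since $D^2f(0)=0$, we can choose $\epsilon_{d-1},\dots,\epsilon_1$ successively so small that $\|D^2f\|<\epsilon_{j+1}$ at all critical points of $f_\epsilon$ in $V^{H_j}$, for each $j<d$. At such a point $D^2f_\epsilon\leq-\epsilon_{j+1}$ on $(V^{H_j})^\perp$. Thus all critical points are stable, and Lemma~\ref{lem_morse} applies.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $L=G_p$. Invariant functions near $Gp$ correspond to $L$-invariant functions on a slice at $p$. This correspondence respects $C^j$ bounds, critical points, non-degeneracy and stability. The splitting lemma of Gromoll and Meyer~\cite{GM} gives $L$-equivariant coordinates $(x,y)\in V_0\times V_1$ on the slice in which
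\[
f=f(p)+f_0(x)+q(y),
\]
where $f_0=O(|x|^3)$ and $q$ is a non-degenerate quadratic form. Equivariance holds because the construction commutes with every linear isometry preserving $f$; see~\cite[Lemma~3.3]{HHM}.

Apply Proposition~\ref{prop_stable} with $m=3$, or Proposition~\ref{prop_chain} when it is available, to $f_0$ on a small ball. Call the resulting functions $f_{0,n}$, and set
\[
f'_n=f+\chi(y)\,(f_{0,n}-f_0)(x),
\]
where $\chi$ is a fixed radial cutoff function equal to $1$ near $0$. For large $n$, the term $dq$ excludes critical points away from $y=0$. So the critical points of $f'_n$ in the slice are the points $(x,0)$ with $x\in\crit(f_{0,n})$.

Let $f_n$ be obtained from $f'_n$ by Lemma~\ref{lem_generic}, with $f_n-f_n'\to0$ in $C^\infty$. The sequence $f_n$ converges as claimed: convergence in $C^{2,\alpha}$ follows by interpolation between $C^2$ and $C^3$. By Lemma~\ref{lem_confine} and~\eqref{tangential}, it remains to prove transversality in the summand $N_H$ along each connecting trajectory $c$ with isotropy $H$. These trajectories approach $Gp$ uniformly as $n\to\infty$. Since the metric need not split, we use a cone field.

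Let $\mu>0$ be a lower bound for the positive eigenvalues of the Hessian of $f$ on $Gp$. Near $Gp$, let $\mathcal E^+$ be the spectral subbundle of the covariant Hessian of $f$ for the eigenvalues above $\mu/2$, and let $\mathcal E^-$ be its orthogonal complement. If a solution $\eta=\eta^++\eta^-$ of the linearized flow of $f_n$ along $c$ satisfies $|\eta^+|=|\eta^-|=1$ at some time, then at that time
\[
\frac12\frac{d}{ds}\big(|\eta^+|^2-|\eta^-|^2\big)\leq-\mu+o(1)\qquad(n\to\infty).
\]
So, for large $n$, the cone $\mathcal C=\{|\eta^+|\leq|\eta^-|\}$ is forward invariant along $c$.

Let $a$ be a critical point of $f_n$ with $H\subset G_a$. We claim that the Hessian of $f_n$ has exactly $\dim(\mathcal E^+\cap N_H(a))$ positive eigenvalues on $N_H(a)$. We may assume that $a=(x,0)$ lies in the slice. The Hessian vanishes in the orbit directions and equals $D^2f_{0,n}(x)\oplus D^2q$ on the slice. By stability, the first summand is negative semi-definite on the non-trivial part of $V_0$ under $H$. The positive space of $q$ is isomorphic to $\mathcal E^+_p$, and hence to $\mathcal E^+_a$, as a representation of $H$. The claim follows.

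Thus the positive eigenvalues on $N_H(a)$ are exactly those above $\mu/2$. The positive and the non-positive spectral subspaces in $N_H(a)$ are therefore close to $\mathcal E^+\cap N_H(a)$ and $\mathcal E^-\cap N_H(a)$, respectively.

Now let $c$ run from the point $a$ to the point $b$. Along $c$, consider the spaces
\[
TW^u(Ga)\cap N_H\qquad\text{and}\qquad TW^s(b)\cap N_H,
\]
where $W^s(b)\subset W^s(Gb)$ consists of the trajectories converging to $b$. Both are preserved by the linearized flow. As $s\to-\infty$, the first converges to the non-positive subspace at $a$, so it lies in $\mathcal C$ for all $s$. As $s\to+\infty$, the second converges to the positive subspace at $b$, so it meets $\mathcal C$ only at $0$ for large $s$. Their dimensions are the ranks of $\mathcal E^-\cap N_H$ and $\mathcal E^+\cap N_H$, which are constant along $c$. Hence they are complementary in $N_H$.
\end{proof}

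\section{Global Morse-Smale pairs}\label{sec_global}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Wasserman's theorem, it suffices to approximate a $G$-Morse function. Apply Proposition~\ref{prop_stable} with $m=2$ on a slice at each critical orbit, after subtracting the critical value. Then apply Lemma~\ref{lem_generic}. The total perturbation is $C^1$-small and $C^2$-bounded, hence $C^{1,\alpha}$-small.

Consider a connecting trajectory with isotropy $H$ that starts at $a$. Stability gives $N_H(a)\subset T_aW^u(Ga)$. The dimension of $TW^u(Ga)\cap N_H$ is constant along the trajectory and at $a$. So $TW^u(Ga)$ contains $N_H$ along the whole trajectory. Together with~\eqref{tangential}, this is transversality.
\end{proof}

\section{Local transversality fails for $C^3$-small perturbations}\label{sec_counter}

Throughout this section, $G$ is finite and not cyclic of prime power order. We first explain the plan. After rescaling, a $C^3$-small Morse perturbation of a cubic form looks like that cubic plus non-zero terms of lower order. So we need one cubic for which {\it every} choice of such terms is obstructed. We start from a cubic with many cones of critical points. It is a sum of copies of a single polynomial, as in Chmutov's construction of hypersurfaces with many singularities~\cite{chmutov}. Modulo translations, any lower order terms create critical points near one of these cones. We arrange that these critical points are connected in a way forbidden by the following familiar obstruction.

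Let $H\subset G$, let $V$ be a representation, and write $V=V^H\oplus N$ with $N$ the non-trivial part. For a non-degenerate critical point $p\in V^H$ of an invariant function, let $\nu(p)$ be the index of the Hessian on $N$. Along a trajectory in $V^H$ from $p$ to $q$, the parts of $TW^u(p)$ and $TW^s(q)$ in $N$ have dimensions $\nu(p)$ and $\dim N-\nu(q)$. Therefore
\begin{equation}\label{obstruction}
\text{transversality along this trajectory implies }\ \nu(p)\geq\nu(q).
\end{equation}

\subsection{A cubic form with many critical cones}

\begin{lemma}\label{lem_group}
There are subgroups $H_1,H_2\subset\Gamma\subset G$ and irreducible real representations $W_1,W_2$ of $\Gamma$ such that $W_i^{H_i}=0$ and $W_i^{H_{3-i}}\neq0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be minimal among the subgroups that are not cyclic of prime power order. Its proper subgroups are abelian, so it is solvable~\cite{MM}. Thus it has a normal subgroup $H_1$ of prime index. A finite group with only one maximal subgroup is cyclic of prime power order. So $\Gamma$ has another maximal subgroup $H_2$, and $\Gamma=H_1H_2$.

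Let $W_2$ be a non-trivial irreducible representation of $\Gamma/H_1$. Then $W_2^{H_2}=W_2^\Gamma=0$. Let $W_1$ be a non-trivial irreducible summand of $\R[\Gamma/H_2]$, so that $W_1^{H_2}\neq0$. The subspace $W_1^{H_1}$ is $\Gamma$-invariant. It is not all of $W_1$, since otherwise $W_1^{H_2}=W_1^\Gamma=0$. Hence it is zero.
\end{proof}

Fix an integer $\kappa>2|\Gamma|\max_i\dim W_i$, and a set $A=A_1\sqcup A_2$ with $|A_i|=\kappa+3$. For $a\in A_i$ let $V_a=\R^3\oplus W_i$, with the trivial action on $\R^3$. Define the orthogonal representation
\[
V=\R\oplus{\rm Ind}_\Gamma^G\Big(\bigoplus_{a\in A}V_a\Big)=\R\oplus\bigoplus_{b\in\mathcal B}V_b,\qquad \mathcal B=G/\Gamma\times A .
\]
We call the summands $V_b$ {\it cells}, and identify $A$ with the cells over the identity coset. The first summand has coordinate $t$. Each cell has coordinates $(x,\xi,z)\in\R^3$ and a vector coordinate $y$. The group permutes the cells, respecting $x,\xi,z$ and $|y|$. Note that $\dim V^G=3|A|+1$. Set
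\begin{align*}
\Phi(t;x,\xi,z,y)&=x^3-3(x-2t)\xi^2-(\xi-t)z^2-(x-2\xi)|y|^2,\\
F(t,w)&=\sum_{b\in\mathcal B}\Phi(t;w_b)-8(|\mathcal B|-\kappa-1)\,t^3 .
\end{align*}
Direct substitution shows that the following six sets, called {\it states}, consist of critical points of $\Phi(1;\cdot)$.
\[
\begin{array}{c|cccccc}
 & O & X_+ & X_- & Y & Z_- & Z_+\\ \hline
(x,\xi) & (0,0) & (2,2) & (2,-2) & (-4,-2) & (-1,1) & (1,1)\\
z^2 & 0&0&0&0&18&6\\
|y|^2 & 0&0&0&36&0&0\\
\Phi & 0&8&8&8&8&4
\end{array}
\]

\begin{lemma}\label{lem_cell}
The Hessian of $\Phi(1;\cdot)$ is non-degenerate at $X_\pm$ and $Z_\pm$. At a point of the sphere $Y$, its kernel is the tangent space of $Y$. At $O$, its kernel consists of the $x$- and $y$-directions.
\end{lemma}

\begin{proof}
Let $P=x^3-3(x-2)\xi^2$. The coefficient $\xi-1$ vanishes only at $Z_\pm$, and $x-2\xi$ vanishes only at $O$ and $Y$. At $X_\pm$ we have $\det D^2P=-144$.

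At $Y$, the number $|y|^2$ is a non-zero Lagrange multiplier for $P$ on the line $x=2\xi$. The restriction of $P$ to this line is $2\xi^3+6\xi^2$, which is non-degenerate at $\xi=-2$. Likewise, at $Z_\pm$, the number $z^2$ is a non-zero multiplier for $P$ on the line $\xi=1$. The restriction is $x^3-3x+6$, which is non-degenerate at $x=\pm1$. Finally, the quadratic part of $\Phi(1;\cdot)$ at $O$ is $6\xi^2+z^2$.
\end{proof}

The points of $X_\pm$, $Y$ and $Z_-$ all have the same critical value, and we call them {\it free}. The four points of $X_\pm$ and $Z_-$ affinely span $\R^3$. Hence
\begin{equation}\label{free_span}
\text{the free points in $V_b^{H}$ affinely span $V_b^{H}$}
\end{equation}
for every subgroup $H$ preserving $V_b$.

A {\it pattern of type $i\in\{1,2\}$} is an $H_i$-invariant assignment of states to the cells such that
\begin{itemize}
\item $O$ and $Z_+$ occur only in $A_i$, and $(\#O,\#Z_+)$ is $(\kappa+1,0)$ or $(\kappa,2)$;
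\item $Y$ occurs on at most two $H_i$-orbits of cells.
\end{itemize}
Its {\it cone} $\Lambda$ is the set of non-zero multiples of the points $(1,w)\in V^{H_i}$ for which each $w_b$ lies in its assigned state. It is a submanifold of $V^{H_i}$. The constant in $F$ was chosen so that $F=0$ on $\Lambda$. By Euler's identity, $\Lambda$ consists of critical points of $F$.

Let $J\subset A_i$ be the set of cells in state $O$, and let $e_a$ be the unit vector in the direction $x_a$. A point $\zeta\in\Lambda$ lies in the kernel of $D^2F(\zeta)$ and is transverse to $\{t=0\}$. So Lemma~\ref{lem_cell} gives
\begin{equation}\label{kernel}
\ker D^2F(\zeta)=\R\zeta\ \oplus\bigoplus_{b\text{ in state }Y}TY\ \oplus\ \bigoplus_{a\in J}(\R e_a\oplus W_i).
\end{equation}
Since $W_i^{H_i}=0$, the part of this kernel in $V^{H_i}$ is $T_\zeta\Lambda\oplus\bigoplus_{a\in J}\R e_a$.

\subsection{The cones detect all lower order terms}

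\begin{lemma}\label{lem_detect}
The map $v\mapsto\partial_vF$ is an isomorphism from $V^G$ onto the space $\mathcal K$ of invariant quadratic forms that vanish on all cones.
\end{lemma}

\begin{proof}
The image lies in $\mathcal K$ because the cones are critical. The coefficients of $x^2$, $x\xi$, $\xi z$ and $z^2$ in each cell show that the map is injective. It remains to prove that $\dim\mathcal K\leq3|A|+1$. Let $Q\in\mathcal K$, and write $Q(\cdot,\cdot)$ for its bilinear form. \\

\noindent{\it Step 1: there are no terms mixing different cells.} Fix $a\in A$, a type $i$, and an $H_i$-orbit of cells $\omega\neq\{a\}$. Let $V_\omega$ be the sum of the cells in $\omega$. Put $\kappa+1$ cells of $A_i\setminus(\{a\}\cup\omega)$ in state $O$. Let the components in $V_a^{H_i}$ and $V_\omega^{H_i}$ vary independently over free points, and put all other cells in state $X_+$. The form $Q$ vanishes at all the resulting points.

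Taking second differences and using~\eqref{free_span}, we get $Q(V_a^{H_i},V_\omega^{H_i})=0$. Averaging over $H_i$ then gives $Q(V_a^{H_i},V_b)=0$ for all $b\neq a$. The space $V_a^{H_1}+V_a^{H_2}$ generates $V_a$ under $\Gamma$, and every cell is a translate of one in $A$. So distinct cells are $Q$-orthogonal. \\

\noindent{\it Step 2: the terms in a single cell.} We now have $Q(1,w)=\gamma+\sum_bh_b(w_b)$, where the polynomials $h_b$ are translates of the $h_a$ with $a\in A$. Since $W_i$ is irreducible and non-trivial, $y$ enters $h_a$ only through a multiple of $|y|^2$. Subtract a form $\partial_vF$, with $v$ in the $3|A|$-dimensional space $V^G\cap\{t=0\}$, so as to remove the monomials $|y|^2$, $z^2$ and $\xi z$ from all $h_a$. Then
\[
h_a=p_a(x,\xi)+z(\beta x+\beta').
\]
Changing the sign of $z$ in the states $Z_\pm$ gives $\beta=\beta'=0$. Changing one free state into another shows that $p_a$ has the same value at $X_+,X_-,Z_-$ and $Y$. Here, for $a\in A_i$, the state $Y$ is available in type $3-i$. We absorb this value in $\gamma$, so that it becomes zero.

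The patterns of type $i$ without $Z_+$ give $\sum_{a\in J}p_a(O)=-\gamma$ for every $J\subset A_i$ with $\kappa+1$ elements. Hence $p_a(O)=-\gamma/(\kappa+1)$ for all $a$. The other patterns give $p_a(Z_+)+p_{a'}(Z_+)=-\gamma/(\kappa+1)$ for all distinct $a,a'\in A_i$. Thus $\gamma$ determines the values of $p_a$ at the six points $(x,\xi)$ of the table.

These six points lie on no conic: three of them lie on the line $x=\xi$, and the other three are off this line and not collinear. So $\gamma$ determines $Q$.
\end{proof}

Fix a complement $\mathcal Q$ of $\mathcal K$ among the invariant quadratic forms. Let $\mathcal S$ be the compact set of pairs $(Q,\ell)$ such that $Q\in\mathcal Q$, $\ell$ is an invariant linear form, and $|Q|^2+|\ell|=1$. Choose distinct $a_1,a_2\in A_1$, put $\Xi_j=\sum_{b\in Ga_j}\xi_b$, and define invariant cubic forms
\[
\sigma=t\,(2\Xi_1+t)(2\Xi_2+t),\qquad \Pi=\sum_{b\in\mathcal B}(x_b-\xi_b)(\xi_b+2t)(\xi_b-t).
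\]
On each cone, $\sigma$ is an odd integer times $t^3$, and
\begin{equation}\label{Pi}
\Pi=0,\qquad \partial_{x_a}\Pi=-2t^2\quad(a\in J).
\end{equation}
Write $\Lambda^+=\Lambda\cap\{\sigma>0\}$.

\begin{lemma}\label{lem_trigger}
For each $(Q,\ell)\in\mathcal S$, one of the functions $\sigma\pm Q+\ell$ takes a negative value on some $\Lambda^+$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $Q(\zeta)\neq0$ for some $\zeta$ in some $\Lambda^+$, by Lemma~\ref{lem_detect}. A small positive multiple of $\zeta$ does the job. If $\ell\neq0$, it suffices in the same way to find $\zeta\in\Lambda^+$ with $\ell(\zeta)<0$.

Suppose that there is none. Then $\sigma\ell\geq0$ on all cones. Take a point with $t=1$ in a cone of type $2$. By putting all cells of $Ga_1$ in state $X_+$, or all in state $X_-$, we can reverse the sign of $2\Xi_1+1$. We can independently do the same for $Ga_2$. This gives four points in cones of type $2$, which form a parallelogram and at which the sign of $\sigma$ alternates.

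The alternating sum of $\ell$ over these points is zero, and its terms all have the same sign. So each term vanishes. Thus $\ell$ vanishes on all cones of type $2$. By~\eqref{free_span}, these cones span $V^{H_2}\supset V^G$. Hence $\ell=0$, a contradiction.
\end{proof}

\subsection{Forced connections}

\begin{proposition}\label{prop_forced}
There is $C>0$ such that the following holds for all small $\delta>0$ and all $(Q,\ell)\in\mathcal S$. Let
\[
g=F+\delta(\sigma+C\Pi+Q+\ell).
\]
There is an open ball $B$ centered at $0$ such that no invariant pair close enough to $(g,\theta_0)$ in $C^2(\overline B)\times C^0(\overline B)$ satisfies {\rm(i)} and {\rm(ii)} of Definition~\ref{def_MS} on $B$.
\end{proposition}

\begin{proof}
Replacing $g(w)$ by $-g(-w)$ changes $Q$ into $-Q$ and does not affect the conclusion. So, by Lemma~\ref{lem_trigger}, we may assume that
\[
\psi=(\sigma+Q+\ell)|_{\Lambda^+}
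\]
takes a negative value, for some pattern of type $i$. \\

\noindent{\it Choice of constants.} The function $\psi$ tends to $0$ at the vertex of the cone and to $+\infty$ at infinity. Let $K$ be a connected component of a non-empty sublevel set of $\psi$ at a negative regular value. It is a compact manifold with boundary, and $-\nabla\psi$ points strictly inward along $\partial K$. This last property persists, with the same $K$, for nearby $(Q,\ell)$.

By compactness of $\mathcal S$, finitely many sets $K$ suffice, each used on a compact set of parameters. By~\eqref{Pi} we can then fix $C$, and afterwards $R$, so that in all these cases
\[
\beta_a:=-\partial_{x_a}(\sigma+C\Pi+Q+\ell)\in[4,3R^2-1]\quad\text{on $K$, for all $a\in J$.}
\]
The estimates below are uniform in the parameters. \\

\noindent{\it Isolating blocks.} Write $J=\{1,\dots,m\}$, so that $m\geq\kappa$, and let $E=V^{H_i}$. By~\eqref{kernel}, the points of $E$ near $K$ can be written uniquely as
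\[
w=\zeta+v^++v^-+\sqrt\delta\sum_{a=1}^mu_ae_a .
\]
Here $\zeta\in\Lambda^+$, and $v^\pm$ lie in the positive and negative spectral subspaces of $D^2F(\zeta)|_E$. The vectors $e_a$ are orthogonal to $\Lambda$ and to $v^\pm$. We work in the region
\begin{equation}\label{region}
\zeta\in K,\qquad|v^\pm|\leq\delta^{3/4},\qquad|u_a|\leq R .
\end{equation}
Since $F$ is cubic and $\zeta$ is critical, we have $\nabla F(\zeta+e)=D^2F(\zeta)e+\nabla F(e)$ for every $e$. Therefore
\[
\nabla g(w)=D^2F(\zeta)(v^++v^-)+3\delta\sum_au_a^2e_a+\delta\nabla(\sigma+C\Pi+Q+\ell)(\zeta)+O(\delta^{5/4}).
\]
The motion of the spectral subspaces with $\zeta$ contributes terms of size $O(\delta^{3/4}|\dot\zeta|)$ to $\dot w$. Taking components, we see that the negative gradient flow satisfies
\begin{align*}
\dot\zeta&=-\delta\nabla\psi(\zeta)+O(\delta^{5/4}),\\
\dot u_a&=\sqrt\delta\,\big(\beta_a(\zeta)-3u_a^2\big)+O(\delta^{3/4}),\\
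\tfrac12\tfrac{d}{ds}|v^\pm|^2&=-D^2F(\zeta)(v^\pm,v^\pm)+O(\delta^{7/4}).
\end{align*}
For small $\delta$, the flow thus strictly enters the region~\eqref{region} where $\zeta\in\partial K$ or $|v^+|=\delta^{3/4}$, and strictly exits where $|v^-|=\delta^{3/4}$. Moreover, $\dot u_a<0$ where $|u_a|=R$, and $\dot u_a>0$ where $|u_a|\leq1$.

For $0\leq j\leq m$, let $\mathcal N_j$ be the part of~\eqref{region} where
\[
u_a\in[1,R]\ \text{ for }a\leq j,\qquad u_a\in[-R,-1]\ \text{ for }a>j .
\]
For $j\geq1$, define $\mathcal M_j\supset\mathcal N_{j-1}\cup\mathcal N_j$ in the same way, except that $u_j\in[-R,R]$. All these sets are isolating blocks in $E$.

We use $\Z_2$ coefficients. By the Thom isomorphism, the homology of $\mathcal N_j$ relative to its exit set is a shifted copy of $H_*(K)\neq0$. The homology of $\mathcal M_j$ relative to its exit set vanishes, because this pair has the factor $([-R,R],\{-R\})$. \\

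\noindent{\it Normal indices.} Let $N=E^\perp$. By~\eqref{kernel}, the kernel of $D^2F(\zeta)|_N$ is the sum of two spaces. The first is the space $N_J$ of the variables $y_a$, $a\in J$. The second is tangent to the spheres $Y$, and has dimension $d\leq2|\Gamma|\max_j\dim W_j<\kappa$. The numbers $n_\pm$ of positive and negative eigenvalues of $D^2F(\zeta)|_N$ are constant on the connected set $K$.

In the region~\eqref{region} we have $D^2g(w)=D^2F(\zeta)+O(\sqrt\delta)$. On $N_J$, the form $D^2g(w)$ is block diagonal up to $O(\delta)$, with blocks
\[
-2(x_a-2\xi_a)\,I=\big(-2\sqrt\delta\,u_a+O(\delta^{3/4})\big)I .
\]
The mixed terms between $N_J$ and the non-zero spectral subspaces of $D^2F(\zeta)$ are $O(\sqrt\delta)$, so their squares are negligible compared with these blocks.

It follows that $D^2g|_N$ is positive definite on a subspace of dimension $n_++\dim N_J$ at every point of $\mathcal N_0$. It is negative definite on a subspace of dimension $n_-+\dim N_J$ at every point of $\mathcal N_m$. Since $\dim N_J\geq m\geq\kappa$, we obtain
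\begin{equation}\label{index_jump}
\nu\leq n_-+d\ \text{ on }\mathcal N_0,\qquad \nu\geq n_-+\kappa>n_-+d\ \text{ on }\mathcal N_m .
\end{equation}

\noindent{\it Conclusion.} Fix $\delta$, and let $B$ contain the region~\eqref{region}. The signs of the flow found above, and the inequalities~\eqref{index_jump}, persist for invariant pairs close to $(g,\theta_0)$ in $C^2\times C^0$. Suppose that such a pair satisfies (i) and (ii). Taking $H_i$-fixed parts, we see that its restriction to $E$ does too.

By~\cite{floer,salamon}, the Morse complex of the critical points and trajectories in an isolating block computes the homology of the block relative to its exit set. Trajectories in $\mathcal M_j$ cross the set $|u_j|\leq1$ in one direction only. So the complex of $\mathcal M_j$ is the mapping cone of a chain map
\[
{\rm CM}_*(\mathcal N_{j-1})\to{\rm CM}_{*-1}(\mathcal N_j)
\]
that counts trajectories. This complex is acyclic, so the map is an isomorphism in homology. The composition of these $m$ maps is therefore non-zero. Hence there are critical points $p_j\in\mathcal N_j$, $0\leq j\leq m$, and trajectories in $E$ from each $p_{j-1}$ to $p_j$. By~\eqref{obstruction} we get $\nu(p_0)\geq\nu(p_m)$, which contradicts~\eqref{index_jump}.
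\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\pi$ be the projection onto $\mathcal K$ along $\mathcal Q$, and set $F_\delta=F+\delta(\sigma+C\Pi)$. Fix $\delta$ so small that Proposition~\ref{prop_forced} applies and $v\mapsto\pi(\partial_vF_\delta)$ is an isomorphism $V^G\to\mathcal K$. This is possible by Lemma~\ref{lem_detect}. Define
\[
f(w)=F_\delta(w)+|w|^4,\qquad w\in V.
\]
If $w\neq0$ is critical for $f$, then $-4|w|/3$ is a critical value of $F_\delta$ on the unit sphere. A polynomial has finitely many critical values on the sphere, so $0$ is an isolated critical point.

Suppose that invariant pairs $(f_n,\theta_n)$, Morse-Smale on $U$, converge to $(f,\theta_0)$ in $C^3\times C^0$. Near $0\in V^G$, the maps $v\mapsto\pi(\frac12D^2f_n(v))$ converge in $C^1$. Their limit vanishes at $0$, with invertible derivative $v\mapsto\pi(\partial_vF_\delta)$. So they have zeros $v_n\to0$. Set
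\[
Q_n=\tfrac12D^2f_n(v_n)\in\mathcal Q,\qquad\ell_n=df_n(v_n),\qquad\lambda_n=\big(|Q_n|^2/\delta^2+|\ell_n|/\delta\big)^{1/2}.
\]
Then $\lambda_n\to0$, and $\lambda_n>0$ because $f_n$ is Morse. Consider the invariant functions
\[
g_n(w)=\lambda_n^{-3}\big(f_n(v_n+\lambda_nw)-f_n(v_n)\big).
\]
The $2$-jet of $g_n$ at $0$ is $\delta(Q'_n+\ell'_n)$ with $(Q'_n,\ell'_n)\in\mathcal S$, and $D^3g_n\to D^3F_\delta$ locally uniformly. So a subsequence converges in $C^3_{\rm loc}$ to $F_\delta+\delta(Q+\ell)$ for some $(Q,\ell)\in\mathcal S$.

The correspondingly rescaled metrics converge to $\theta_0$ in $C^0_{\rm loc}$. On any fixed ball, the rescaled pairs satisfy (i) and (ii) for large $n$. This contradicts Proposition~\ref{prop_forced}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Here $G$ is again any compact Lie group. Theorem~\ref{main1} gives c) $\Rightarrow$ b), and b) $\Rightarrow$ a) is clear. For finite $G$, Theorem~\ref{main2} gives a) $\Rightarrow$ c), using only a fixed point.

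If $\dim G>0$, then $G$ contains a circle, and hence a copy of $\Z_6$. Let $(V,f)$ be given by Theorem~\ref{main2} for $\Z_6$. Consider $M=G\times_{\Z_6}V$, with the induced function and the metric induced by $\theta_0$ and a bi-invariant metric on $G$.

An invariant pair on $M$ lifts to the covering $G\times V$. It then descends to a $\Z_6$-invariant pair on $V$, for which $G\times V\to V$ is a Riemannian submersion. This operation is continuous in $C^3\times C^0$. The stable and unstable manifolds in $G\times V$ are the preimages of those in $V$, so it preserves the Morse-Smale property. Thus a) fails for $M$.
\end{proof}

\appendix

\section{Collapsing maps}\label{app_collapse}

We prove Proposition~\ref{prop_collapse}. Smooth equivariant maps that collapse neighborhoods of strata also appear in Zimhony's work on control data~\cite{zimhony}, which likewise uses Euler-like vector fields. We need in addition the identity~\eqref{crit_pullback} and the function $g$.

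A vector field is {\it Euler-like} for a submanifold $S$ if it vanishes on $S$ and its linearization is the Euler field of the normal bundle. By a theorem of Bursztyn, Lima and Meinrenken~\cite{BLM,meinrenken}, such a field $X$ is the Euler field of a unique germ of tubular neighborhood of $S$. This germ is invariant if $X$ is.

Let $S$ be a stratum. An invariant function is automatically critical at the origin of each fiber, because the fibers contain no non-zero fixed vectors. So the tubular neighborhood of $X$ exhibits $(\rho,g)$ as adapted at $x\in S$ if and only if, near $x$,
\begin{equation}\label{convex}
d\rho(X)=0\qquad\text{and}\qquad dg(X)\leq-c\,\dist(\cdot,S)^2\ \text{ for some }c>0 .
\end{equation}
These conditions, and the condition of being Euler-like, are preserved when fields are glued by a partition of unity.

\begin{lemma}\label{lem_open}
The set of points at which $(\rho,g)$ is adapted is open.
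\end{lemma}

\begin{proof}
Near an adapted point, write the tubular neighborhood in the form~\eqref{slice}, with fibers $N$. After shrinking, $\rho$ is constant on each fiber and $g$ has negative definite Hessian throughout each fiber. A nearby stratum is locally $L\times_H(B\times N')$. The affine normal discs of $N'$ in $N$ form an invariant tubular neighborhood of it. Its fibers are affine discs in the old fibers, so they inherit both properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_collapse}]
Let $K$ be the closed unit ball. Order the finitely many strata $S_1,S_2,\dots$ of $V$ so that each $\Sigma_j=S_1\cup\dots\cup S_j$ is closed. Start from $(\rho,g)=(id,0)$. Suppose inductively that $(\rho,g)$ is adapted on $K\cap\Sigma_{j-1}$ and has all the other required properties. Put $S=S_j$.

By Lemma~\ref{lem_open}, the points of $K\cap\Sigma_j$ at which the pair is not adapted form a compact invariant subset of $S$. Choose an invariant function $\chi:S\to[0,1]$ with compact support that equals $1$ near this subset. The pair is adapted on the compact set
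\[
D=(K\cap\supp(\chi))\setminus\intr\{\chi=1\},
\]
where the interior is taken in $S$. Glue invariant Euler-like fields, using near $D$ only fields that satisfy~\eqref{convex}. We obtain an invariant tubular neighborhood of $S$ near $\supp(\chi)$ that exhibits adaptedness at all points of $D$.

Denote its points by $(s,n)$, with $s\in S$ and $n$ in the fiber, and fix an invariant fiber metric. Let $\beta:[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\epsilon>0$ set
\[
b(s,n)=\chi(s)\beta(|n|/\epsilon),\qquad\varsigma(s,n)=\big(s,(1-b(s,n))\,n\big),
\]
extended to $V$ by zero and by the identity. Define
\[
\rho'=\rho\circ\varsigma,\qquad g'=g\circ\varsigma-b\,|n|^2 .
\]
For small $\epsilon$, the modification has compact support disjoint from $\Sigma_{j-1}$, and $|\rho'-id|<1$.

We check that $(\rho',g')$ is adapted at each $x\in K\cap S$. If $x\notin\supp(\chi)$, nothing changes near $x$. If $\chi=1$ near $x$, then near $x$ we have $\rho'=\rho(s,0)$ and $g'=g(s,0)-|n|^2$. If $x\in D$, then near $x$ the map $\rho'$ is still constant on the fibers. At the origin, the fiberwise Hessian of $g'$ is $(1-\chi)^2D_n^2g-2\chi I$, which is negative definite.

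It remains to check~\eqref{crit_pullback} for $\varsigma$, since this property passes to compositions. Where $b<1$, the map $\varsigma$ is a local diffeomorphism, because $1-b$ is positive and non-decreasing in $|n|$. Where $b=1$ we have $db=0$, so $\varsigma(s,n)=s$ and $d\varsigma$ maps onto $T_sS$. The gradient of an invariant function $F$ at $s$ is tangent to $S$. Hence $d(F\circ\varsigma)$ vanishes at $(s,n)$ exactly when $dF$ vanishes at $s$. This completes the induction.
\end{proof}

\end{document}
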